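\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\dbarb}{\overline\partial_b}
\newcommand{\dbarbs}{\overline\partial_b^{\,*}}
\newcommand{\range}{\mathcal R}
\newcommand{\kernel}{\mathcal N}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\essspec}{esspec}
\DeclareMathOperator{\interior}{int}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Hearing pseudoconvexity by division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

How much of the shape of a domain is recorded in the spectrum of a
Laplacian? Kac~\cite{Kac66} made this question famous for the Dirichlet
Laplacian in the plane. In several complex variables, Fu~\cite{Fu05} showed
that the Kohn Laplacians $\square_{b,q}$, which act on $(0,q)$-forms on the
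boundary, detect pseudoconvexity. We give a short proof of his theorem.

\begin{theorem}[Fu]\label{main}
Suppose that $n\ge2$ and that $\Omega\subset\C^n$ is a bounded domain whose
boundary $b\Omega$ is Lipschitz and connected. If
$\inf\essspec(\square_{b,q})>0$ for $q=1,\dots,n-1$, then $\Omega$ is
pseudoconvex.
\end{theorem}

For smooth boundaries the converse follows from work of Kohn~\cite{Kohn86},
Shaw~\cite{Shaw85}, and Boas and Shaw~\cite{BoasShaw86}; for the Lipschitz
theory see Shaw~\cite{Shaw03}. Fu's proof of Theorem~\ref{main} adapts a
construction of Laufer~\cite{Laufer66}. It runs an induction over
multi-indices on a two-parameter family of singular forms, and passes to a
smaller space of forms at each stage to avoid the cohomology. It appeals twice
to an $L^2$ Hartogs--Bochner theorem on Lipschitz boundaries, and ends by
restricting $L^2$ data to a complex line through a rescaling estimate. The
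later versions that we know, for the $\dbar$-Neumann Laplacian
\cite[\S4]{Fu10} and for forms smooth up to the boundary \cite[\S3]{FLS17},
keep the multi-index induction and the restriction to a line.

We solve a division problem instead. We find one polynomial $P\not\equiv0$
such that, for every $a\notin\overline\Omega$,
\begin{equation}\label{division}
\sum_{j=1}^n(z_j-a_j)F_j=P^{n-1}
\quad\text{for some holomorphic functions $F_j$ on $\Omega$.}
\end{equation}
The $F_j$ cannot all continue to $a$ unless $P(a)=0$, and the theorem follows.
The polynomial disposes of all the cohomology at once, and its zeros do no
harm because $a$ can be moved. The only singular form that has to be
integrated is the Bochner--Martinelli kernel. Since \eqref{division} is an
algebraic identity, it can be carried from $b\Omega$ into $\Omega$ by any
linear map that fixes $1$ and commutes with the coordinates. So we need
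neither the Hartogs--Bochner theorem, nor boundary limits, nor restriction to
a line.

The tools are classical. Division by means of the Koszul complex is
H\"ormander's method~\cite{Hormander67}; we use it in the notation of
Andersson~\cite{Andersson03}, and Laufer's induction is in substance a
coordinate form of it. Division is also a familiar route to domains of
holomorphy, as in Skoda~\cite{Skoda72}. Annihilating finite-dimensional
cohomology by a polynomial is the first step of Laufer's vanishing
theorem~\cite{Laufer75} (see also \cite{Brinkschulte02} and
\cite[\S3]{Fu10}); we avoid its second step, which differentiates cohomology
classes. Steps~1 and~3 below are variants of the elementary parts of
Bochner's extension argument (see \cite{Kytmanov95}). Our contribution is the
way these tools are combined.

Section~\ref{pre} fixes the definitions and produces $P$. The theorem is
proved in Section~\ref{proof}, and Section~\ref{remarks} comments on the
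hypotheses.

\section{Preliminaries}\label{pre}

Let $\Omega$ be as in Theorem~\ref{main}. Near each boundary point, in
suitable real coordinates, $\Omega$ is the region below a Lipschitz graph. In
particular $\interior\overline\Omega=\Omega$. Also,
$\C^n\setminus\overline\Omega$ is connected. Indeed, a component of this set
that has $x\in b\Omega$ in its closure contains the whole local region above
the graph at $x$. Its boundary is therefore open and closed in $b\Omega$,
hence equal to $b\Omega$, and so any two components meet.

We use the setting of \cite{Fu05,Shaw03}. Let $\rho$ be a Lipschitz defining
function. The space $L^2_{(0,q)}(b\Omega)$ consists of the $(0,q)$-forms with
coefficients in $L^2(b\Omega)$ that are pointwise orthogonal to the multiples
of $\dbar\rho$, and $\tau$ denotes the pointwise orthogonal projection onto
such forms. The closed, densely defined operator $\dbarb=\dbar_{b,q}$,
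$0\le q\le n-2$, is taken in the sense of distributions: $\dbarb u=f$ means
that
\begin{equation}\label{weak}
\int_{b\Omega}f\wedge\varphi=(-1)^{q+1}\int_{b\Omega}u\wedge\dbar\varphi
\end{equation}
for all $(n,n-q-2)$-forms $\varphi$ that are smooth near $b\Omega$. It follows
that $\dbarb^{\,2}=0$, that $\dbarb$ commutes with multiplication by
holomorphic polynomials, and, by Stokes' theorem, that
$\dbarb\tau u=\tau\dbar u$ when $u$ is smooth near $b\Omega$.

Write $\kernel$ and $\range$ for kernel and range, and put
\begin{gather*}
R^q=\range(\dbar_{b,q-1})\quad(1\le q\le n-1),\\
Z^q=\kernel(\dbar_{b,q})\quad(0\le q\le n-2),\qquad
Z^{n-1}=\overline{R^{n-1}}=\kernel(\dbar_{b,n-2}^{\,*})^\perp .
\end{gather*}
For $1\le q\le n-2$, the Kohn Laplacian $\square_{b,q}$ is the self-adjoint
operator on $L^2_{(0,q)}(b\Omega)$ associated with the form
\[
Q(u,v)=(\dbarb u,\dbarb v)+(\dbarbs u,\dbarbs v),\qquad
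\dom(Q)=\dom(\dbarb)\cap\dom(\dbarbs).
\]
As in \cite{Fu05}, $\square_{b,n-1}$ is the self-adjoint operator on $Z^{n-1}$
associated with $Q(u,v)=(\dbarbs u,\dbarbs v)$, where
$\dom(Q)=Z^{n-1}\cap\dom(\dbarbs)$. An empty essential spectrum has infimum
$+\infty$.

\begin{lemma}\label{annihilator}
Under the hypotheses of Theorem~\ref{main}, there is a holomorphic polynomial
$P\not\equiv0$ such that $PZ^q\subset R^q$ for $1\le q\le n-1$.
\end{lemma}

\begin{proof}
Since $0$ is not in the essential spectrum, $\range(\square_{b,q})$ has finite
codimension, by the spectral theorem. Suppose that $f=\square_{b,q}w$ lies in
$Z^q$. Given $\phi\in\dom(\dbarbs)$, let $\phi'$ be its orthogonal projection
onto $Z^q$. Then $\phi-\phi'\perp R^q$, so $\dbarbs(\phi-\phi')=0$. Hence
$\phi'\in\dom(Q)$ and
\[
(f,\phi)=(f,\phi')=Q(w,\phi')=(\dbarbs w,\dbarbs\phi).
\]
As $\dbarb$ is closed, this says that $f=\dbarb\dbarbs w\in R^q$. Thus
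$Z^q/R^q$ is finite dimensional. Multiplication by $z_1$ preserves $Z^q$ and
$R^q$, so it acts on $\bigoplus_{q=1}^{n-1}Z^q/R^q$. Take $P(z)=\chi(z_1)$,
where $\chi$ is the characteristic polynomial of this action ($\chi=1$ if the
space is zero).
\end{proof}

Next we recall the Bochner--Martinelli kernel. Fix $a\in\C^n$, and let
$\delta$ be contraction with $\sum_j(z_j-a_j)\,\partial/\partial z_j$. It is an
antiderivation with $\delta^2=0$ and $\delta\dbar=-\dbar\delta$. On
$\C^n\setminus\{a\}$ put
\[
s=\frac{\partial|z-a|^2}{|z-a|^2},\qquad \omega=\dbar s,\qquad
u_q=s\wedge\omega^q .
\]
The form $u_q$ has bidegree $(q+1,q)$. Since $\delta s=1$ and
$\delta\omega=-\dbar\delta s=0$,
\begin{equation}\label{ladder}
\delta u_q=\omega^q,\qquad \dbar u_q=\omega^{q+1}.
\end{equation}
Up to the factor $(2\pi i)^{-n}$, the Bochner--Martinelli kernel is
\[
B_a=u_{n-1}
=|z-a|^{-2n}\,\partial|z-a|^2\wedge\big(\dbar\partial|z-a|^2\big)^{n-1}.
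\]
Its coefficients are constant multiples of $(\bar z_j-\bar a_j)|z-a|^{-2n}$,
so they are harmonic in $a$ for $a\ne z$. The Bochner--Martinelli formula for
the constant function, a consequence of Stokes' theorem, reads
$\int_{b\Omega}B_a=(2\pi i)^n$ for $a\in\Omega$ (see
\cite[Ch.~IV, \S1]{Range86}). Finally, $dz_j\wedge B_a=0$ by bidegree.
Applying $\delta$ to this equation and using \eqref{ladder}, we get
\begin{equation}\label{key}
(z_j-a_j)B_a=dz_j\wedge\omega^{n-1}=-\dbar(dz_j\wedge u_{n-2}).
\end{equation}

By a \emph{boundary $(r,q)$-form} we mean a sum $f=\sum_I f_I\wedge dz_I$ over
increasing multi-indices of length $r$, with $f_I\in L^2_{(0,q)}(b\Omega)$.
The $dz_I$ serve only as labels and are not pulled back to $b\Omega$. The
operators $\tau$ and $\dbarb$ act on the $f_I$, and we write $f\in Z^q$ or
$f\in R^q$ if this holds for every $f_I$. Set
$\delta f=(-1)^q\sum_I f_I\wedge\delta(dz_I)$. Then $\delta^2=0$, and $\delta$
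commutes with $\tau$. Since $\dbarb$ commutes with each $z_j-a_j$, the
operator $\delta$ preserves $\dom(\dbarb)$ and $\dbarb\delta=-\delta\dbarb$
there. We use the same letter for a form that is smooth near $b\Omega$ and for
its image under $\tau$.

\section{Proof of the Main Theorem}\label{proof}

Let $P$ be the polynomial of Lemma~\ref{annihilator}.

\medskip
\noindent\emph{Step 1. If $a\notin\overline\Omega$, then $B_a\in Z^{n-1}$.}
Let $w$ be a boundary $(n,n-1)$-form orthogonal to $R^{n-1}$. The function
$a\mapsto(B_a,w)$ is harmonic on the connected set
$\C^n\setminus\overline\Omega$. When $|a_1|>\max_{\overline\Omega}|z_1|$, we
may divide \eqref{key}, with $j=1$, by $z_1-a_1$ near $b\Omega$. This gives
$B_a\in R^{n-1}$, so $(B_a,w)=0$. The function therefore vanishes identically,
and $B_a\in\overline{R^{n-1}}=Z^{n-1}$.

\medskip
\noindent\emph{Step 2. Division on $b\Omega$.}
Fix $a\notin\overline\Omega$. For $q=n-1,\dots,0$ we construct boundary
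$(q+1,q)$-forms $g_q$ with
\[
g_q\in Z^q,\qquad \delta g_q=P^{n-1-q}\omega^q .
\]
By Step~1 and \eqref{ladder}, we can take $g_{n-1}=B_a$. Given $g_q$ with
$q\ge1$, use Lemma~\ref{annihilator} to write $Pg_q=\dbarb v$, and put
\[
g_{q-1}=P^{n-q}u_{q-1}+\delta v .
\]
Then \eqref{ladder} gives
\[
\delta g_{q-1}=P^{n-q}\omega^{q-1},\qquad
\dbarb g_{q-1}=P^{n-q}\omega^q-\delta(Pg_q)=0,
\]
as required. Writing $g_0=\sum_j f_j\,dz_j$, we obtain $f_1,\dots,f_n\in Z^0$
with
\begin{equation}\label{bdivision}
\sum_{j=1}^n(z_j-a_j)f_j=P^{n-1}\quad\text{in }L^2(b\Omega).
\end{equation}

\medskip
\noindent\emph{Step 3. Division in $\Omega$.}
For $f\in Z^0$ define the harmonic function
\[
Tf(\zeta)=(2\pi i)^{-n}\int_{b\Omega}fB_\zeta,\qquad\zeta\in\Omega .
\]
By \eqref{key} with pole $\zeta$, and \eqref{weak}, we have
$\int_{b\Omega}f\,(z_j-\zeta_j)B_\zeta=0$. In other words,
\begin{equation}\label{module}
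T(z_jf)=\zeta_j\,Tf,\qquad 1\le j\le n .
\end{equation}
Thus both $Tf$ and $\zeta_jTf$ are harmonic, and
\[
4\,\frac{\partial Tf}{\partial\bar\zeta_j}
=\Delta(\zeta_jTf)-\zeta_j\,\Delta Tf=0 .
\]
So $Tf$ is holomorphic. Since $T1=1$, \eqref{module} also shows that $T$
reproduces holomorphic polynomials. Applying $T$ to \eqref{bdivision} yields
\eqref{division} with $F_j=Tf_j$.

\medskip
\noindent\emph{Step 4. Conclusion.}
Every domain of holomorphy is pseudoconvex
\cite[Theorem~2.6.5]{Hormander90}, so suppose that $\Omega$ is not a domain of
holomorphy. By definition \cite[Definition~2.5.1]{Hormander90}, there are a
connected open set $V\not\subset\Omega$ and a non-empty open set
$U\subset V\cap\Omega$ such that every holomorphic function on $\Omega$ agrees
on $U$ with a holomorphic function on $V$. Since
$\interior\overline\Omega=\Omega$, the open set $V\setminus\overline\Omega$ is
non-empty. It therefore contains a point $a$ with $P(a)\ne0$. Solve
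\eqref{division} for this $a$, and continue the $F_j$ from $U$ to $V$. By the
identity theorem, the equation in \eqref{division} holds throughout $V$. At
$z=a$ it reads $0=P(a)^{n-1}$, a contradiction. \qed

\section{Further Remarks}\label{remarks}

(1) The spectral hypothesis enters only through Lemma~\ref{annihilator}. Hence
a bounded domain with connected Lipschitz boundary is pseudoconvex as soon as
some non-zero holomorphic polynomial annihilates $Z^q/R^q$ for all
$1\le q\le n-1$.

\smallskip
(2) Connectedness of $b\Omega$ is used only in Step~1. It cannot be omitted:
on the boundary of a spherical shell, $\square_{b,q}$ is the direct sum of the
Kohn Laplacians of two spheres, and these satisfy the spectral hypothesis.

\smallskip
(3) The argument also proves the known analogue for the $\dbar$-Neumann
Laplacian on a bounded domain with $\interior\overline\Omega=\Omega$
\cite{Fu05,Fu10}. Take $Z^q$ and $R^q$ to be the spaces of $\dbar$-closed and
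$\dbar$-exact forms in $L^2_{(0,q)}(\Omega)$. Lemma~\ref{annihilator} and
Steps~2 and~4 are unchanged. Step~1 reduces to
$\dbar B_a=\omega^n=\delta u_n=0$, which holds because $u_n=0$ by bidegree.
Step~3 is not needed, since the $f_j$ are already holomorphic in $\Omega$.

\end{document}
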